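# Model Selection and Error Bounds at Interpolation and Extrapolation Points under Stationarity Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criteria for choosing a model at specified prediction points, such as $tAIC$, rely on a Gaussian model with known covariance. We determine what can be achieved when the data are only known to be stationary, with no assumption on their distribution, their covariance or the decay of their dependence. For sites sampled at random in a convex window, the minimax excess prediction error of combining $M$ arbitrary learning algorithms is of order $(\log M)/N$, where $N$ is an explicit function of the design and the prediction point. With $n$ sites in dimension $d$, $N$ is of order $n$ in the interior, $n^{2/(d+1)}$ on the boundary of a ball and $n^{1/d}$ at a corner of a cube. Outside the window it stays bounded as $n$ grows. A new validation scheme attains this rate, whereas ordinary validation can be inconsistent. For gridded data we obtain the exact minimax values. We also show that the Tukey depth of the prediction point determines how reliably the realized error can be bounded.

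## 1 Introduction

Maps of soil, climate and disease are made by predicting at sites where nothing was measured, and forecasts concern times beyond the record. An analyst with several candidate methods faces two questions. Which method should be used at the given point, and how large will its error be there? Whether cross-validation can answer them for spatial data is still disputed (Roberts et al. 2017; Wadoux et al. 2021; Meyer and Pebesma 2022).

Rabinowicz and Rosset (2018) extended the conditional and marginal $AIC$ (Vaida and Blanchard 2005) to specified prediction points. Their estimator $tAI$, and the resulting criterion $tAIC$, require a Gaussian model, a known covariance and an unbiased linear predictor. Later corrections also rely on the covariance (Rabinowicz and Rosset 2022; Fry and Taylor 2023), and its misspecification remains a practical concern (Rivera 2026). Other guarantees assume a smooth error surface (Burt et al. 2025), approximate local exchangeability (Mao et al. 2024) or weak dependence (Agarwal and Duchi 2013; Oliveira et al. 2024; Barber and Pananjady 2025).

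This paper answers both questions under stationarity alone, with upper and lower bounds that match for every convex window and every position of the prediction point. To our knowledge, neither the rates nor their dependence on that position were known. We begin with the setup.

Place the prediction point at the origin of $\mathbb R^d$. Let $(x_t,y_t)_{t\in\mathbb R^d}$ be a jointly measurable, strictly stationary field of covariates and responses. The sites form a Poisson process of intensity $\lambda$ on a window $W$, independent of the field. The window is compact and convex with nonempty interior, and it need not contain the origin. We observe $(t,x_t,y_t)$ at the sites, together with $x_0$. Write $|\cdot|$ for volume and $n=\lambda|W|$.

We consider two losses for a forecast $f$:

- **log loss**, $\ell(f,y)=-\log f(y)$, where $f$ is a predictive density, with $\eta=1$;
- **squared loss**, $\ell(f,y)=(f-y)^2$, where $f,y\in[0,1]$, with $\eta=1/2$.

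The first is the loss behind $tAI$. In both cases $f\mapsto e^{-\eta\ell(f,y)}$ is concave.

Fix $\gamma\in(0,1/2]$. Each site is independently assigned to validation with probability $\gamma$, and otherwise to training. Put
$$T=W\cap(1-\gamma)W,\qquad U=W\cap\gamma W .$$
A *candidate* is any measurable algorithm that receives $x_t$ and the training observations in $t+T$, with locations measured from $t$, and returns a forecast of $y_t$. Kriging with estimated parameters, mixed models and random forests all qualify. Convexity gives $U+T\subset W$, so each candidate can be run at the origin and at every validation site in $U$. When $0\in W$, a candidate uses on average a fraction $(1-\gamma)^{d+1}$ of the sample.

Let $f_{1,t},\dots,f_{M,t}$ be the forecasts of $M\ge2$ candidates. We assume their losses are integrable. Their prediction errors are
$$\mathrm{Err}_j=\mathbb E\,\ell(f_{j,0},y_0),$$
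where the expectation is over the field and the sites. The *regret* of a forecast $\hat f$ is $\mathbb E\,\ell(\hat f,y_0)-\min_j\mathrm{Err}_j$.

Our first answer is in terms of the *effective sample size*
$$N=\inf_{u\in\mathbb R^d}\Big(1+\lambda\,\big|\{t\in W:u\cdot t<1\}\big|\Big)\,\max\Big(1,\ \max_{t\in W}u\cdot t\Big).\tag{1}$$
The first factor counts the sites in a half-space containing the prediction point. The second counts the parallel slabs needed to reach the far side of the window. Always $1\le N\le1+n$.

## 2 Chain validation

A *chain* of length $K$ is a list of disjoint bounded Borel sets $F_1,\dots,F_K$, each of volume $1/(\gamma\lambda)$, such that
$$F_{i'}-F_i\subset U\qquad\text{whenever }i'<i .$$
Thus, if any point of a cell is moved to the origin, all earlier cells fall inside the validation region. A single cell is always a chain.

Given a chain and positive prior weights $\pi_j$ summing to one, *chain validation* has three steps.

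1. Draw $I$ uniformly from $\{1,\dots,K\}$ and $\tau$ uniformly from $F_I$.
2. For each $i<I$, choose one validation site uniformly from those in $F_i-\tau$, if there are any. Call the resulting set $\mathcal V$.
3. Forecast
$$\hat f=\sum_j w_jf_{j,0},\qquad w_j\propto\pi_j\exp\Big\{-\eta\sum_{t\in\mathcal V}\ell(f_{j,t},y_t)\Big\}.$$

Both losses are convex, so averaging $\hat f$ over the draws in steps 1 and 2 can only reduce its error.

**Theorem 1.** *There is a constant $C$, depending only on $d$ and $\gamma$, such that the following hold for every $W$ and $\lambda$.*

*(i) There is a chain, depending only on $W$, $\lambda$ and $\gamma$, such that for every stationary field, all candidates, all prior weights and every $j$,*
$$\mathbb E\,\ell(\hat f,y_0)\le \mathrm{Err}_j+\frac{C\log(1/\pi_j)}{N}.$$

*(ii) For every $M\ge2$ there are $M$ candidates with the following property. Any forecast, even one that uses the whole sample and the whole covariate field, has for some stationary field a regret of at least*
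$$\frac{\log M}{100N}\quad\text{for log loss},\qquad \frac1{100}\min\Big(1,\frac{\log M}{N}\Big)\quad\text{for squared loss}.$$

With uniform weights, (i) matches (ii) up to a constant, since squared loss never exceeds one. All proofs are in Appendix A, where the chain is constructed explicitly.

The order of $N$ can be read from one symmetric set. For $p\in\mathbb R^d$ define
$$B(p)=(W-p)\cap(p-W),\qquad g(p)=\lambda|B(p)| .$$
The set $p+B(p)$ is the largest subset of $W$ symmetric about $p$, known as the Macbeath region (Macbeath 1952). Let $c$ be the centroid of $W$ and put $G=\gamma^{-1}(2d/\gamma)^d$. The symbol $\asymp$ means equality up to factors depending only on $d$ and $\gamma$.

**Corollary 2.** *If $g(c)\le G$, then $N\asymp1$. Otherwise, let $s$ be the smallest number in $[0,1]$ with $g(sc)\ge G$, and put*
$$p=sc,\qquad \rho=\inf\{r>0:c\in rB(p)\},\qquad \kappa=\max\{1,\min(\rho,1/s)\},$$
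*with $1/0=\infty$. Then $N\asymp\kappa\,g(p)$.*

### 2.1 Comparison with other criteria

The usual rule selects the candidate with the smallest average validation loss. Without mixing, this can fail even at the centre of a densely sampled window.

**Example 3.** Let $W=[-1,1]$ and let $y_t$ be the indicator of $\cos\{3\pi(t+\zeta)/2\}>0$, with $\zeta$ uniform on $[0,4/3)$. The candidates are the constants $0$ and $1$, and each has squared error $1/2$. A shift by $2/3$ reverses the sign of $2y_t-1$, so
$$\int_{-1}^1(2y_t-1)\,dt=-\int_{-1/3}^{1/3}(2y_t-1)\,dt .$$
The last integral almost surely has the sign of $2y_0-1$. As $\lambda\to\infty$, validation over $W$ therefore selects the constant $1-y_0$ with probability tending to one. Its regret tends to $1/2$, while that of chain validation is $O(1/n)$.

The weights in step 3 are those of the progressive mixture rule (Barron 1987; Yang 2000; see Cesa-Bianchi and Lugosi 2006). For stationary time series, averaging over the length of the past converts a cumulative guarantee into one for the next observation (Morvai et al. 1997; Han et al. 2023). Delayed feedback is classically handled by subsampling (Weinberger and Ordentlich 2002). Placing the point of interest at a random position in a block goes back to Besag and Clifford (1989). What is new here is the use of chains in space, the quantity (1), and the proof that no method improves on the longest chain by more than a constant.

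### 2.2 Relaxing the conditions of Theorem 1

For log loss, the proof of (i) needs only that the vector of the $M$ losses is a stationary field, independent of the validation sites. The response itself may have a trend.

Independent, identically distributed measurement errors may be added to the responses, because the proof uses only finite-dimensional laws at distinct sites. With such errors, the log-loss bound in (ii) holds already for Gaussian linear regression with a known error variance, as shown in Appendix A.

If the sampling intensity is known and lies between $\lambda$ and $\Lambda\lambda$, thinning gives (i). Part (ii) then holds with $\Lambda N$ in place of $N$.

## 3 Use cases

### 3.1 The position of the prediction point

At distance $r$ inside the unit ball, $|B(p)|\asymp r^{(d+1)/2}$ and $B(p)$ has radial half-width $r$. In the unit cube, $|B(p)|\asymp r^d$ at distance $r$ from a vertex along the diagonal, and $|B(p)|\asymp r$ at distance $r$ from the centre of a facet along its normal. Corollary 2 gives the following orders for $n\ge1$ and $0<h\le1$.

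| Prediction point | Order of $N$ |
|---|---|
| Centre of a ball or a cube | $n$ |
| Inside the unit ball, at distance $h$ from its boundary | $\max\{nh^{(d-1)/2},\,n^{2/(d+1)}\}$ |
| Centre of a facet of a cube | $n$ |
| Boundary of a ball | $n^{2/(d+1)}$ |
| Vertex of a cube | $n^{1/d}$ |
| Outside the unit ball, at distance $h$ | $\min\{1/h,\,n^{2/(d+1)}\}$ |

For any point outside $W$, some $u$ satisfies $u\cdot t\ge1$ on $W$. Hence $N$ is bounded independently of $\lambda$. Denser sampling gives consistent selection at interpolation points, but at extrapolation points the window must grow relative to its distance from the point.

### 3.2 Protecting a model-based criterion

Let candidate 1 be the model selected by $tAIC$ on the training data. Give it weight $1-\epsilon$, with $\epsilon\le1/2$, and share the remaining weight equally. Theorem 1 gives, simultaneously,
$$\mathbb E\,\ell(\hat f,y_0)\le\mathrm{Err}_1+\frac{2C\epsilon}N,\qquad \mathbb E\,\ell(\hat f,y_0)\le\min_j\mathrm{Err}_j+\frac{C\log(M/\epsilon)}N .$$
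Almost nothing is lost when the Gaussian model is right, and the result stays close to the best candidate when it is wrong.

### 3.3 Estimating the prediction error

Let $S_t\in[0,1]$ be the realized loss of one candidate. Treat $S_t$ as the response, and use as forecasts any $M$ estimates of it computed from the training data. These may be model-based estimates under different covariances. The proof of Theorem 1(i) applies unchanged, and yields an estimate $\hat S$ whose mean squared error is within $C(\log M)/N$ of the best of them. Using the constants on a grid of mesh $1/\lceil N\rceil$ gives
$$\mathbb E(\hat S-S_0)^2\le\operatorname{Var}(S_0)+\frac{(C+1)\log(3N)}{N}.$$
The first term is the error that would remain if the expected loss were known and reported.

## 4 Exact results for gridded data

On a grid the design is fixed and the constants can be found exactly. Let the field be stationary on $\mathbb Z^d$, observed on a set $D$, and let the candidates be fixed functions of $x_t$. Let $R_M(D)$ be the minimax log-loss regret over stationary fields, maximized over lists of $M$ candidates.

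**Theorem 4.** *Let $h$ and $L$ be positive integers, with $h$ dividing $L$.*

*(i) (Interpolation in a gap.) If $D=\{t:h\le\|t\|_\infty\le L\}$, then*
$$R_M(D)=\frac{\log M}{(1+L/h)^d}.$$

*(ii) (Extrapolation.) If $D\subset\{t:-L\le t_1\le-h\}$ and $D$ contains $(-ih,0,\dots,0)$ for $1\le i\le L/h$, then*
$$R_M(D)=\frac{\log M}{1+L/h}.$$

Every dimension contributes to interpolation, and only one contributes to extrapolation. If $t_1$ is time, part (ii) says that records from other stations, however many, do not improve the worst-case choice of a forecast.

## 5 Error bounds at interpolation and extrapolation points

Return to the Poisson design. Fix one candidate and any real-valued loss, possibly unbounded, and let $S_t$ be the realized loss at $t$. An *error bound* is a finite statistic $\hat q$, and it *fails* if $S_0>\hat q$. Define
$$\Delta=\inf_{u\ne0}\lambda\,\big|\{t\in W:u\cdot t\ge0\}\big| .$$
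This is the half-space depth of the prediction point (Tukey 1975), measured in expected sites. It is zero exactly when the point is not interior to $W$.

When $\Delta>0$, put $F=\gamma B(0)/2$ and draw $\tau$ uniformly from $F$. Let $S_{(1)}\le\dots\le S_{(\nu)}$ be the losses at the validation sites in $F-\tau$, and set $S_{(\nu+1)}=\infty$.

**Theorem 5.** *(i) Suppose $\Delta>0$. For every stationary field and every $\alpha\in(0,1)$,*
$$\mathbb P\big(S_0>S_{(\lceil(1-\alpha)(\nu+1)\rceil)}\big)\le\alpha .$$
*The error bound $\hat q=S_{(\nu)}$, taken to be $0$ if $\nu=0$, fails with probability at most $C/(1+\Delta)$, where $C$ depends only on $d$ and $\gamma$.*

*(ii) For real responses, squared error and the forecast $0$, every error bound computed from the whole sample satisfies*
$$\sup\ \mathbb P(S_0>\hat q)\ \ge\ \frac{e^{-\Delta/(1+\Delta)}}{1+\Delta},$$
*where the supremum is over stationary fields. In particular, the supremum equals one when $\Delta=0$.*

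The best achievable failure probability is therefore of order $1/(1+\Delta)$. Part (i) combines the conformal rank argument (Vovk et al. 2005) with the random placement of Besag and Clifford (1989). Harris (2020) gives a related test for stationary time series.

The two questions of the introduction have different answers. At the centre of a facet, models can be selected at the full rate $(\log M)/n$, yet no finite error bound has any guaranteed coverage.

## 6 Discussion and Conclusions

Under stationarity alone, the difference between interpolation and extrapolation is measured by two numbers. The effective sample size $N$ governs model selection, and the depth $\Delta$ governs error bounds. Both depend only on the design, so they can be computed before any response is collected. They also show where a model is indispensable: a general guarantee better than Theorem 1(ii) or Theorem 5(ii) requires assumptions beyond stationarity, such as those behind $tAI$.

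The results have limits. Theorems 1 and 5 average over the random sites and the covariates, whereas $tAI$ treats them as fixed. The candidates are trained on part of the sample, as in hold-out validation. Our constants grow quickly with $d$ and $1/\gamma$. Finally, the lower bounds hold for any bounded window, but the upper bounds use convexity. Finding the effective sample size of a general clustered design remains open.

## Appendix A: Proofs

### A.1 The regret of a chain

**Lemma 6.** *Put $q=1-e^{-1}$. For any chain of length $K$ and every $j$,*
$$\mathbb E\,\ell(\hat f,y_0)\le\mathrm{Err}_j+\frac{\log(1/\pi_j)}{\eta qK}.$$

*Proof.* Extend the training sites to a Poisson process on all of $\mathbb R^d$. This changes no forecast used by the procedure. The field
$$Z_t=(f_{1,t},\dots,f_{M,t},y_t)$$
is then stationary and independent of the validation sites. All losses below are integrable. Indeed, squared loss is bounded, and the log loss of a mixture lies between the smallest and largest losses of its components.

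Take $\varepsilon_i\sim\mathrm{Bernoulli}(q)$ and $\tau_i$ uniform on $F_i$, for $1\le i\le K$, independent of each other and of $Z$. Write $\ell_{j,i}=\ell(f_{j,\tau_i},y_{\tau_i})$ and
$$\Phi_i=\sum_j\pi_j\exp\Big(-\eta\sum_{i'<i}\varepsilon_{i'}\ell_{j,i'}\Big).$$
Let $\hat f_i$ be the mixture of the forecasts at $\tau_i$, with weights proportional to the terms of this sum. Concavity gives
$$\Phi_{i+1}/\Phi_i\le\exp\{-\eta\varepsilon_i\ell(\hat f_i,y_{\tau_i})\}.$$
Also $\Phi_1=1$ and $\Phi_{K+1}\ge\pi_j\exp(-\eta\sum_i\varepsilon_i\ell_{j,i})$. Hence, with $r_i=\ell(\hat f_i,y_{\tau_i})-\ell_{j,i}$,
$$\sum_i\varepsilon_ir_i\le\eta^{-1}\log(1/\pi_j).$$
Since $\varepsilon_i$ is independent of $r_i$, we get $q\sum_i\mathbb Er_i\le\eta^{-1}\log(1/\pi_j)$.

Now condition the actual procedure on $I=i$ and on $\tau$. The sets $F_{i'}-\tau$, $i'<i$, are disjoint subsets of $U$. Independently of each other, each contains a validation site with probability $q$, and the chosen site is uniform in it. Thus, given $I=i$, the set $\mathcal V$ is independent of $Z$ and has the law of
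$$\{\tau_{i'}-\tau_i:\ i'<i,\ \varepsilon_{i'}=1\}.$$
Conditionally on these locations, stationarity lets us translate all of them, and the origin, by $\tau_i$. Therefore
$$\mathbb E\{\ell(\hat f,y_0)-\ell(f_{j,0},y_0)\mid I=i\}=\mathbb Er_i .$$
Averaging over $i$ proves the lemma. ∎

### A.2 Constructing a long chain

We use two classical facts about convex bodies (Schneider 2014). The first is the Brunn–Minkowski inequality: $|\cdot|^{1/d}$ is concave under Minkowski combinations. The second is that a convex body $H$ with centroid $z$ satisfies
$$z-(t-z)/d\in H\qquad\text{for all }t\in H.\tag{2}$$
It follows that $(H-z)/d\subset(H-z)\cap(z-H)$. So, if $H\subset W$,
$$\lambda|H|\le d^dg(z).\tag{3}$$

The next lemma is a form of the known comparison between caps and Macbeath regions (see Bárány and Larman 1988).

**Lemma 7.** *For every interior point $p$ of $W$ there is $u\in\mathbb R^d$ such that:*

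*(a) $u\cdot(t-p)\ge-1$ for all $t\in W$;*

*(b) $u\cdot(t-p)\ge0$ whenever $g(t)\ge g(p)$;*

*(c) $\lambda|\{t\in W:u\cdot(t-p)\le1\}|\le(2d)^dg(p)$.*

*Proof.* For $t,t'\in W$ and $\theta\in[0,1]$, the set $B(\theta t+(1-\theta)t')$ contains $\theta B(t)+(1-\theta)B(t')$. So $g^{1/d}$ is concave on $W$. It is positive at $p$, and a supergradient there gives $u$ with
$$g(t)^{1/d}\le g(p)^{1/d}\{1+u\cdot(t-p)\},\qquad t\in W.$$
This implies (a) and (b). The set in (c) is a convex body. Its centroid $z$ belongs to it, so $g(z)\le2^dg(p)$. Now apply (3). ∎

**Lemma 8.** *There is a chain with $N\le4(2d+1)G^2K/\gamma$. If $g(c)>G$, it also satisfies $K\ge\gamma\kappa g(p)/(4G)$, with $p$ and $\kappa$ as in Corollary 2.*

*Proof.* If $g(c)\le G$, then (3) gives $N\le1+d^dG\le G^2$, and one cell suffices.

Suppose $g(c)>G$. The function $g(t)=\lambda(1_W*1_W)(2t)$ is continuous on $\mathbb R^d$ and vanishes outside the interior of $W$. Hence $s<1$, the point $p$ is interior, and $g(p)=G$ if $s>0$.

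*Step 1: the cells.* Put $B_0=B(p)/d$. By (2),
$$B(p)\subset\tfrac12(W-W)\subset\tfrac{d+1}2(W-c)\subset d(W-c).$$
So both $p+B_0$ and $c+B_0$ lie in $W$. By convexity,
$$\sigma c+B_0\subset W\qquad\text{for all }\sigma\in[s,1].\tag{4}$$
Let $k=\lfloor\kappa\rfloor$ and define
$$Q_i=-\frac ik\,c+\frac\gamma2\operatorname{int}B_0,\qquad i=0,1,\dots,\lfloor\gamma k\rfloor .$$

If there is more than one such set, then $k\ge2$, so $k\le\rho$ and $k\le1/s$. Take $i'<i$ and put $m=i-i'$. Since $k\le\rho$, the vector $mc/k$ is not in $\gamma\operatorname{int}B_0$. Thus $Q_{i'}$ and $Q_i$ are disjoint. Moreover,
$$Q_{i'}-Q_i\subset\frac mk\,c+\gamma B_0=\gamma\Big(\frac{m}{\gamma k}\,c+B_0\Big).$$
Both $m/k$ and $m/(\gamma k)$ lie in $[s,1]$. By (4), this set lies in $W\cap\gamma W=U$.

Each $Q_i$ has volume $\{g(p)/G\}/(\gamma\lambda)$. If $s>0$, the $Q_i$ therefore form a chain. If $s=0$, then also $Q_i-Q_i\subset\gamma B_0\subset U$. In that case we cut each $Q_i$ into $\lfloor g(p)/G\rfloor$ cells of the required volume, discard the remainder, and list the cells in increasing order of $i$. In both cases
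$$K\ge\gamma k\cdot\frac{g(p)}{2G}\ge\frac{\gamma\kappa g(p)}{4G}.\tag{5}$$

*Step 2: comparison with $N$.* Take $u$ from Lemma 7. We have $u\cdot p\ge0$. This is trivial if $s=0$, and otherwise follows from (b) with $t=c$. Put
$$v=u/\max(1,u\cdot p).$$
If $v\cdot t<1$, then $u\cdot(t-p)\le1$. By (c), the first factor of (1), evaluated at $v$, is at most $1+(2d)^dg(p)\le Gg(p)$.

For the second factor, (a) gives $v\cdot t\ge-1$ on $W$. It also gives $|u\cdot b|\le1$ for $b\in B(p)$, so $v\cdot c\le\rho$. In addition $s\,(v\cdot c)=v\cdot p\le1$. Thus $v\cdot c\le\kappa$. Applying $v$ to (2) with $H=W$ yields, for $t\in W$,
$$v\cdot t\le(d+1)\,v\cdot c+d\le(2d+1)\kappa .$$
Therefore
$$N\le(2d+1)G\kappa g(p).\tag{6}$$
Combining (5) and (6) proves the lemma. ∎

Lemmas 6 and 8 prove Theorem 1(i).

### A.3 Proof of Theorem 1(ii)

Choose $u$ whose value in (1) is at most $1.01N$. Write that value as $(1+m)\omega$, where $m=\lambda|\{t\in W:u\cdot t<1\}|$. Put
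$$a=\lceil\omega\rceil+1,\qquad b=\lceil1+m\rceil,\qquad A=ab .$$
Then $A\le6(1+m)\omega\le6.06N$.

*A covariate that is often new at the origin.* Let $\zeta$ be uniform on $[0,a)$. Independently, take a uniformly shifted grid of cubes of side $\delta$, and colour the cubes independently and uniformly with $b$ colours. Define
$$x_t=\big(\lfloor u\cdot t+\zeta\rfloor\bmod a,\ \text{colour of the cube containing }t\big).$$
This field is stationary and uniform on $A$ labels, which we number $1,\dots,A$.

If $t\in W$ and $u\cdot t\ge1$, then $\lfloor u\cdot t+\zeta\rfloor-\lfloor\zeta\rfloor$ lies between $1$ and $a-1$, so $x_t\ne x_0$. Any other point outside the cube of the origin has the colour of that cube with probability $1/b$. Hence
$$\mathbb E\big(\lambda|\{t\in W:x_t=x_0\}|\ \big|\ x_0\big)\le\lambda\delta^d+m/b\le1$$
for small $\delta$. Let $\mathcal E$ be the event that no site has the label $x_0$. By the Poisson formula and Jensen's inequality,
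$$\mathbb P(\mathcal E\mid x_0)\ge e^{-1}.$$

*Log loss.* For $J\in\{1,\dots,M\}$ let $y_t=J\,1\{x_t=1\}$. Each $J$ defines a stationary field. Candidate $j$ puts mass $1-\epsilon$ on $j\,1\{x_t=1\}$ and spreads mass $\epsilon$ uniformly over $\{0,\dots,M\}$. Then $\min_j\mathrm{Err}_j\le-\log(1-\epsilon)$.

Draw $J$ uniformly. On $\mathcal E\cap\{x_0=1\}$, the observed responses and the whole covariate field carry no information about $J$, and $y_0=J$. The conditional expected loss of any forecast is then at least $\log M$. Elsewhere the loss is nonnegative. So for some $J$ the regret is at least
$$\frac{\log M}{eA}+\log(1-\epsilon),$$
which exceeds $(\log M)/(100N)$ for small $\epsilon$.

For the Gaussian version mentioned in Section 2.2, use the mean $\beta J\,1\{x_t=1\}$ and independent $N(0,1)$ errors. Take the $M$ corresponding normal laws as candidates. The regret is an expected Kullback–Leibler divergence. Its average over $J$ is at least $(eA)^{-1}$ times the mutual information between $J$ and $\beta J+N(0,1)$. That information tends to $\log M$ as $\beta\to\infty$.

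*Squared loss.* Let $r=\min(\lfloor\log_2M\rfloor,A)$. For $J\in\{0,1\}^r$, put $y_t=J_{x_t}$ if $x_t\le r$, and $y_t=0$ otherwise. The candidates are these $2^r$ rules, repeated if necessary, so the best has zero error.

Draw $J$ uniformly. On $\mathcal E\cap\{x_0\le r\}$, the response $y_0$ is a fair coin given the data. So for some $J$ the regret is at least $r/(4eA)$. Since $\lfloor\log_2M\rfloor\ge0.72\log M$, this is at least $\min\{1,(\log M)/N\}/100$. ∎

### A.4 Proof of Corollary 2

Compare Lemma 6 with Theorem 1(ii), for log loss, $M=2$ and uniform weights. Every chain must satisfy $K\le100N/q$. Together with (5) and (6), this gives $N\asymp\kappa g(p)$. The case $g(c)\le G$ was treated at the start of Lemma 8. ∎

### A.5 Proof of Theorem 4

Let $K=(1+L/h)^d$ in (i) and $K=1+L/h$ in (ii).

*Upper bound.* There are points $t^1,\dots,t^K$ with $t^{i'}-t^i\in D$ whenever $i'<i$. In (i), take the points of $h\mathbb Z^d\cap[0,L]^d$ in any order. In (ii), take $(ih,0,\dots,0)$ for $0\le i\le L/h$, in increasing order. Draw $I$ uniformly and use $\mathcal V=\{t^i-t^I:i<I\}$. The proof of Lemma 6, with $\tau_i=t^i$ and all $\varepsilon_i=1$, bounds the regret by $(\log M)/K$.

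*Lower bound.* Consider the points whose coordinates modulo $L+h$ lie in $\{0,\dots,h-1\}$. Impose this condition on all coordinates in (i), and only on the first in (ii). Let $x_t$ be the indicator of a uniformly shifted copy of this periodic set. Then $\mathbb P(x_0=1)=1/K$.

In each constrained coordinate, two points of the set differ in absolute value by at most $h-1$ or by at least $L+1$. Their difference is therefore not in $D$. So $x_0=1$ implies $x_t=0$ throughout $D$. The log-loss construction of Section A.3 gives a regret of at least $(\log M)/K+\log(1-\epsilon)$. Let $\epsilon\to0$. ∎

### A.6 Proof of Theorem 5

*Part (i).* Since $0\in W$, we have $F-\tau\subset\gamma B(0)\subset U$. The count $\nu$ is Poisson and independent of $\tau$. Given $\nu$, list the validation sites in $F-\tau$ in random order as $t^1,\dots,t^\nu$. Then $\tau,\tau+t^1,\dots,\tau+t^\nu$ are independent and uniform on $F$.

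As in Lemma 6, the loss field is stationary and independent of these points. Translating by $\tau$ shows that $(S_0,S_{t^1},\dots,S_{t^\nu})$ has the law of the losses at $\nu+1$ independent uniform points of $F$. It is therefore exchangeable, and
$$\mathbb P(S_0>S_{(k)}\mid\nu)\le1-\frac k{\nu+1},\qquad1\le k\le\nu+1 .$$
This proves the first claim. It also bounds the failure probability of $\hat q$ by
$$\mathbb E\frac1{\nu+1}\le\min\Big(1,\frac1{\mathbb E\nu}\Big).$$
Here $\mathbb E\nu=\gamma(\gamma/2)^dg(0)$. Lemma 7(c) with $p=0$ gives $\Delta\le(2d)^dg(0)$, because the set in that lemma contains the part of $W$ in a half-space through the origin. The second claim follows.

*Part (ii).* Fix $u\ne0$ and put
$$m=\lambda|\{t\in W:u\cdot t>-1\}|,\qquad\theta=\frac1{1+m},\qquad\omega=\Big\lceil\max_{t\in W}|u\cdot t|\Big\rceil .$$
Take an integer $a>\omega$, let $\zeta$ be uniform on $[0,a)$, and put $z_t=\lfloor u\cdot t+\zeta\rfloor\bmod a$. Independently, mark the cubes of a uniformly shifted grid of side $\delta$ with independent Bernoulli$(\theta)$ variables. Let $e_t$ be the mark at $t$. For positive numbers $\beta_0,\dots,\beta_{a-1}$ to be chosen, define the stationary field
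$$y_t=e_t\,\beta_{z_t},$$
with no covariates.

For $\omega\le k<a$, let $\mathcal E_k$ be the event that $z_0=k$, $e_0=1$, and no site with $u\cdot t>-1$ has mark $1$. These events are disjoint. By Jensen's inequality, as in Section A.3,
$$\mathbb P(\mathcal E_k)\ge\frac\theta a\exp(-\lambda\delta^d-\theta m).$$

On $\mathcal E_k$, every site with a nonzero response has $u\cdot t\le-1$, and hence $k-\omega\le z_t\le k-1$. So on this event the data, and therefore $\hat q$, do not depend on $\beta_k,\dots,\beta_{a-1}$. Set $\beta_k=1$ for $k<\omega$. Since $\hat q$ is finite, we can choose the remaining values successively, so large that
$$\mathbb P\big(\mathcal E_k\cap\{\hat q\ge\beta_k^2\}\big)\le\epsilon/a .$$
On $\mathcal E_k$ we have $S_0=\beta_k^2$. Consequently,
$$\mathbb P(S_0>\hat q)\ge\Big(1-\frac\omega a\Big)\theta\exp(-\lambda\delta^d-\theta m)-\epsilon .$$
Letting $a\to\infty$ and $\delta,\epsilon\to0$ shows that the supremum is at least $e^{-m/(1+m)}/(1+m)$. Finally, $m$ can be made arbitrarily close to $\Delta$ by choosing the direction of $u$ and letting its length grow. ∎

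## References

Agarwal, A. and Duchi, J. C. (2013). The generalization ability of online algorithms for dependent data. *IEEE Trans. Inform. Theory* 59.

Bárány, I. and Larman, D. G. (1988). Convex bodies, economic cap coverings, random polytopes. *Mathematika* 35.

Barber, R. F. and Pananjady, A. (2025). Predictive inference for time series: why is split conformal effective despite temporal dependence? Preprint.

Barron, A. R. (1987). Are Bayes rules consistent in information? In *Open Problems in Communication and Computation*. Springer.

Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. *Biometrika* 76.

Burt, D. R., Shen, Y. and Broderick, T. (2025). Consistent validation for predictive methods in spatial settings. *AISTATS*.

Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge University Press.

Fry, K. and Taylor, J. E. (2023). Unbiased estimation of structured prediction error. Preprint.

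Han, Y., Jana, S. and Wu, Y. (2023). Optimal prediction of Markov chains with and without spectral gap. *IEEE Trans. Inform. Theory* 69.

Harris, K. D. (2020). A shift test for independence in generic time series. Preprint.

Macbeath, A. M. (1952). A theorem on non-homogeneous lattices. *Ann. of Math.* 56.

Mao, H., Martin, R. and Reich, B. J. (2024). Valid model-free spatial prediction. *J. Amer. Statist. Assoc.* 119.

Meyer, H. and Pebesma, E. (2022). Machine learning-based global maps of ecological variables and the challenge of assessing them. *Nature Communications* 13.

Morvai, G., Yakowitz, S. and Algoet, P. (1997). Weakly convergent nonparametric forecasting of stationary time series. *IEEE Trans. Inform. Theory* 43.

Oliveira, R. I., Orenstein, P., Ramos, T. and Romano, J. V. (2024). Split conformal prediction and non-exchangeable data. *J. Mach. Learn. Res.* 25.

Rabinowicz, A. and Rosset, S. (2018). Assessing prediction error at interpolation and extrapolation points. arXiv:1802.00996.

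Rabinowicz, A. and Rosset, S. (2022). Cross-validation for correlated data. *J. Amer. Statist. Assoc.* 117.

Rivera, R. (2026). Robust prediction variance estimation for Gaussian process regression under covariance smoothness misspecification. arXiv:2606.04322.

Roberts, D. R. et al. (2017). Cross-validation strategies for data with temporal, spatial, hierarchical, or phylogenetic structure. *Ecography* 40.

Schneider, R. (2014). *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge University Press.

Tukey, J. W. (1975). Mathematics and the picturing of data. *Proceedings of the International Congress of Mathematicians*.

Vaida, F. and Blanchard, S. (2005). Conditional Akaike information for mixed-effects models. *Biometrika* 92.

Vovk, V., Gammerman, A. and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.

Wadoux, A. M. J.-C., Heuvelink, G. B. M., de Bruin, S. and Brus, D. J. (2021). Spatial cross-validation is not the right way to evaluate map accuracy. *Ecological Modelling* 457.

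Weinberger, M. J. and Ordentlich, E. (2002). On delayed prediction of individual sequences. *IEEE Trans. Inform. Theory* 48.

Yang, Y. (2000). Mixing strategies for density estimation. *Ann. Statist.* 28.
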